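\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Ex}{\operatorname{Ex}}

\title{Exact Equilibrium with Internal Transfers\\ in Smoothed Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Self-Enforcing Transfer Equilibrium (SETE), introduced by Liu, Farina, and Ozdaglar, stabilizes independent play by budget-balanced payments between players. Their algorithm for polymatrix games returns an $\epsilon$-approximate SETE after $O(1/\epsilon^2)$ steps. It works by approaching a stationary point of social welfare, and finding such a point exactly is {\sf CLS}-hard. We show that an \emph{exact} SETE, in \emph{pure} strategies, can nevertheless be found in smoothed polynomial time, on every graph and for any number of actions. With $N$ players and $A$ actions each, every sequence of deviations that are profitable despite the payments has length $O(N^2(N+A)/\gamma)$. Here $\gamma$ is the least difference between the two smallest entries in a row of a payoff matrix. For arbitrary polymatrix games, $N/\epsilon$ deviations suffice for an $\epsilon$-approximate SETE. A decentralized version improves the known $O(T^{-1/6})$ best-iterate learning rate to $O(1/T)$ in the last iterate, and it learns an exact SETE in smoothed polynomial time. Finally, computing an exact pure SETE is {\sf PLS}-complete in the worst case. So for pure strategies the factor $1/\gamma$ cannot be replaced by a polynomial in $\log(1/\gamma)$, unless every {\sf PLS} problem is solvable in polynomial time.
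\end{abstract}

\section{Introduction}

Nash equilibrium (NE) describes players who act independently and need no mediator, but it is hard to compute. In polymatrix games, where utilities are sums of pairwise interactions, even a small constant approximation is {\sf PPAD}-hard \citep{DFHM24}. Random noise in the payoffs does not remove the difficulty, already for two players \citep{CDT09}.

Recently, \citet{LFO26} showed that payments between the players change this picture. In their \emph{Self-Enforcing Transfer Equilibrium} (SETE), a player may pay a neighbor for not deviating, up to the largest loss that a deviation by this neighbor could cause. They prove that every stationary point of social welfare in a polymatrix game is a SETE for suitable payments. Gradient ascent on welfare then yields an $\epsilon$-approximate SETE in $O(1/\epsilon^2)$ steps.

As they note, this running time is not polynomial in the number of bits of accuracy, and the algorithm carries no guarantee of reaching an exact equilibrium. A faster optimization method is unlikely to help: by a later result of \citet{APY26}, finding an exact stationary point of welfare is {\sf CLS}-hard. However, a SETE need not be stationary.

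\begin{example}
\label{example:path}
Four players sit on a path and each chooses $0$ or $1$. If the endpoints of an edge agree, both receive its weight. The weights are $0.4$, $0.4+\tau$, and $0.4$, where $0<\tau\le 0.2$. Consider the joint action $(0,0,1,1)$.
\begin{enumerate}
\item It is not stationary. Either middle player can switch, gain $\tau$, and raise welfare by $2\tau$.
\item It is an exact SETE. Each outer player already has the best possible payoff and is willing to pay the adjacent middle player $0.4>\tau$ to stay.
\end{enumerate}
\end{example}

Local search can be slow only if it makes many tiny improvements. In Example~\ref{example:path}, the payments make such an improvement unnecessary. This raises the following question.
\begin{quote}
Can an exact SETE be reached efficiently, without finding a stationary point of welfare?
\end{quote}
We show that it can, unless the game is very close to having a tie of a specific kind. The algorithm lets one player at a time deviate, provided the gain exceeds the payments that the player currently receives. Its analysis rests on two facts.
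\begin{enumerate}
\item A deviation raises welfare substantially unless the new action is the worst one for \emph{every} neighbor of the deviator.
\item Deviations of this exceptional kind force neighbors to take turns and their actions to become periodic. Welfare rises strictly, so only polynomially many of them can occur in a row.
\end{enumerate}
Table~\ref{table:comparison} compares the resulting guarantees with the previous ones.

\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lll@{}}
\toprule
 & \citet{LFO26} & This paper\\
\midrule
Exact SETE, threat gap $\gamma>0$ & no bound & $O(N^2(A+D)/\gamma)$ moves\\
Exact SETE, smoothed games & no bound & expected polynomial time\\
$\epsilon$-approximate SETE & $O(N^2A/\epsilon^2)$ gradient steps & $N/\epsilon$ moves\\
Learning error after $T$ rounds & $O((N^9A^5/T)^{1/6})$, best iterate & $O(NdA/T)$, last iterate\\
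Strategies returned & mixed & pure\\
\bottomrule
\end{tabular}
\caption{Guarantees for polymatrix games with $N$ players, at most $A$ actions each, maximum degree $d$, and diameter $D$. A move changes the action of one player. The earlier learning bound is shown with its parameters optimized.}
\label{table:comparison}
\end{table}

\subsection{Contributions}

\paragraph{Exact Computation.}
The \emph{threat gap} $\gamma$ is the least difference between the two smallest entries in a row of a pairwise payoff matrix. Theorem~\ref{theorem:main} shows that the dynamics reach an exact pure SETE within $O(N^2(A+D)/\gamma)$ moves, from any start and in any order. Payoffs may have arbitrary precision, and a single move may improve welfare by arbitrarily little. The equilibrium can be chosen to have at least the welfare of any given strategy profile.

\paragraph{Smoothed Polynomial Time.}
After a small random perturbation, the threat gap is likely to be at least inverse polynomial. This gives polynomial expected running time on every graph and for any number of actions (Theorem~\ref{theorem:smoothed}). The result covers perturbations that preserve all Nash equilibria, and also perturbations that preserve all stationary points of welfare. It extends to games in which some influences are one-way (Theorem~\ref{theorem:one-way}).

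\paragraph{Decentralized Learning.}
Players can run the dynamics without knowing each other's utilities. In every polymatrix game, the last iterate has expected error $O(NdA/T)$. When $\gamma>0$, the players reach an exact SETE in a number of rounds polynomial in $N$, $A$, and $1/\gamma$ (Theorem~\ref{theorem:learning}).

\paragraph{Worst-Case Hardness.}
Without a quantitative bound on $\gamma$, finding an exact pure SETE is {\sf PLS}-complete (Theorem~\ref{theorem:PLS}). Some condition on the game is therefore needed for pure strategies. We do not settle the worst-case complexity of exact \emph{mixed} SETE.

\section{Related Work}

\paragraph{Internal Transfers.}
The closest work is \citet{LFO26}, whose bounds are, to our knowledge, the best previously known for SETE. We take from it the equilibrium concept, the payment rule, and the observation that this rule aligns a player's incentives with welfare. Earlier, \citet{JW05} and \citet{KHT24} studied side payments that depend on the whole joint action. Given this alignment, our $N/\epsilon$ bound is the usual potential argument \citep{MS96}. The main new ingredient is a bound on the number of moves whose improvement is arbitrarily small.

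\paragraph{Local Search and Smoothed Analysis.}
In network coordination games, both endpoints of an edge receive the same payoff, and the NEs are the stationary points of welfare. Finding a pure one is {\sf PLS}-complete \citep{SY91,CD11}, and finding a mixed one is {\sf CLS}-complete \citep{APY26}. In the smoothed model of \citet{ST04}, local search for Max-Cut takes quasi-polynomial time on arbitrary graphs \citep{ER17,CGVYZ20} and polynomial time on complete graphs \citep{ABPW17}. \citet{BKM20} obtain the analogous two bounds for network coordination games with constantly many actions. Those proofs combine rank estimates with a union bound over move sequences. Our problem is different and admits a deterministic argument, with randomness used only to bound a gap in the manner of \citet{BV06}. The turn-taking in that argument resembles scheduling by edge reversal \citep{BG89}. Comparing the move counts of neighbors is also familiar from chip firing \citep{Tardos88}.

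\paragraph{Payoff-Based Learning.}
Our learning rule keeps a baseline action and occasionally tests an alternative, an idea taken from the experimentation dynamics of \citet{MYAS09}. What is specific to SETE is the acceptance test, which compares the trial utility with the baseline utility plus the payments received.

\section{Preliminaries}

\paragraph{Polymatrix Games.}
The players $[N]=\{1,\dots,N\}$ are the vertices of an undirected graph with $M\ge1$ edges and maximum degree $d$. Let $\cN(i)$ be the set of neighbors of $i$, and let $D\le N-1$ be the largest diameter of a connected component. Player $i$ has a finite action set $\cA_i$, and $A=\max_i|\cA_i|\ge2$. At a joint action $\ba$, the utility of $i$ is
\[
\cU_i(\ba)=\sum_{j\in\cN(i)}\cU_{i,j}(a_i,a_j),
\]
where both $\cU_{i,j}$ and $\cU_i$ take values in $[0,1]$. Social welfare is $SW=\sum_i\cU_i\in[0,N]$. For a profile $\pi$ of independent mixed strategies, $\cU_i(\pi)$ and $SW(\pi)$ denote expectations.

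\paragraph{Self-Enforcing Transfer Equilibrium.}
A payment plan $\bp$ specifies an amount $p_{j\to i}\ge0$ that $j$ pays to $i$ if $i$ follows $\pi_i$. Following \citet{LFO26}, the pair $(\pi,\bp)$ is an \emph{$\epsilon$-approximate SETE} if
\begin{align}
\max_{b\in\cA_i}\cU_i(b,\pi_{-i})&\le \cU_i(\pi)+\sum_{j\ne i}p_{j\to i}+\epsilon
&&\text{for all } i, \tag{Stability}\\
\sum_{i\in S}p_{j\to i}&\le \cU_j(\pi)-\min_{\bb_S}\cU_j(\bb_S,\pi_{-S})
&&\text{for all } j \text{ and } S\subseteq[N]\setminus\{j\}. \tag{Compatibility}
\end{align}
It is an \emph{exact} SETE if $\epsilon=0$, and it is \emph{pure} if $\pi$ is a joint action. They show that an exact SETE induces an NE in the agent normal form of the two-stage game in which payments are chosen before play.

\paragraph{Maximal Payments.}
For a joint action $\ba$ and neighbors $i,j$, let
\begin{equation}
p_{j\to i}(\ba)=\cU_{j,i}(a_j,a_i)-\min_{b\in\cA_i}\cU_{j,i}(a_j,b),
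\qquad
P_i(\ba)=\sum_{j\in\cN(i)}p_{j\to i}(\ba).
\label{eq:payment}
\end{equation}
Set $p_{j\to i}(\ba)=0$ for non-neighbors. At $\pi=\ba$, the minimization in (Compatibility) separates over the players in $S$, so its right-hand side equals $\sum_{i\in S}p_{j\to i}(\ba)$. Thus $\bp(\ba)$ is the entrywise largest compatible plan; this is the decomposition lemma of \citet{LFO26}. It follows that $\ba$ is part of an $\epsilon$-approximate SETE if and only if its \emph{exploitability}
\[
\Ex(\ba)=\max\Bigl\{0,\ \max_{i\in[N],\,b\in\cA_i}\bigl(\cU_i(b,\ba_{-i})-\cU_i(\ba)-P_i(\ba)\bigr)\Bigr\}
\]
is at most $\epsilon$. We always pair $\ba$ with $\bp(\ba)$, and call $\ba$ an exact SETE when $\Ex(\ba)=0$.

\section{Transfer Dynamics and the Threat Gap}

We now define the steps of the algorithm and the parameter that controls their number.

\subsection{Moves}

\begin{definition}[Move]
Let $\ba'=(a_i',\ba_{-i})$. The step from $\ba$ to $\ba'$ is a \emph{move} of player $i$ if its \emph{surplus}
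\[
s=\cU_i(\ba')-\cU_i(\ba)-P_i(\ba)
\]
is positive. The move is \emph{paid} if $P_i(\ba')>0$ and \emph{unpaid} if $P_i(\ba')=0$.
\end{definition}

Since $P_i(\ba)\ge0$, a move always changes the mover's action. A joint action admits no move exactly when it is an exact SETE.

\begin{lemma}
\label{lemma:welfare}
A move of player $i$ from $\ba$ to $\ba'$ with surplus $s$ satisfies
\[
SW(\ba')-SW(\ba)=s+P_i(\ba').
\]
\end{lemma}

The term $P_i(\ba')$ is not needed for approximation, but it is the source of our exact bounds.

\begin{proof}
The minimum in \eqref{eq:payment} does not depend on $a_i$. Hence $\cU_j(\ba')-\cU_j(\ba)=p_{j\to i}(\ba')-p_{j\to i}(\ba)$ for every $j\ne i$. Sum over $j$ and add $\cU_i(\ba')-\cU_i(\ba)=s+P_i(\ba)$.
\end{proof}

\subsection{The Threat Gap}

\begin{definition}[Threat Gap]
A \emph{row} is a vector $(\cU_{j,i}(a_j,b))_{b\in\cA_i}$, where $i,j$ are neighbors and $a_j\in\cA_j$. Its \emph{gap} is its second smallest entry minus its smallest entry, counted with multiplicity. A row with one entry has gap $1$. The \emph{threat gap} $\gamma\in[0,1]$ of the game is the least gap of a row.
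\end{definition}

Suppose $\gamma>0$. Then each row has a unique minimizer $\omega_{j,i}(a_j)\in\cA_i$, the action of $i$ that hurts $j$ most. Every payment is either zero or at least $\gamma$, so Lemma~\ref{lemma:welfare} gives two facts:
\begin{align}
&\text{a paid move raises } SW \text{ by more than } \gamma; \label{eq:paid}\\
&\text{an unpaid move of } i \text{ has } a_i'=\omega_{j,i}(a_j) \text{ for every } j\in\cN(i). \label{eq:unpaid}
\end{align}

\section{Efficient Computation of Exact SETE in Polymatrix Games}
\label{section:computation}

This section proves three results:
\begin{itemize}
\item Runs of unpaid moves are short (Lemma~\ref{lemma:run}).
\item The dynamics reach an exact SETE in time polynomial in the game size and $1/\gamma$ (Theorem~\ref{theorem:main}).
\item The dynamics have polynomial smoothed complexity (Theorem~\ref{theorem:smoothed}).
\end{itemize}
We then extend the analysis to one-way influences.

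\subsection{Runs of Unpaid Moves}

\begin{lemma}
\label{lemma:run}
If $\gamma>0$, then in any run of consecutive unpaid moves, each player moves at most $A+2D$ times.
\end{lemma}

The bound does not involve the size of the improvements, or even the size of $\gamma$.

\begin{proof}
An isolated player has utility zero and never moves. Fix a connected component $C$ with at least two players, and write $SW_C=\sum_{i\in C}\cU_i$. Moves outside $C$ do not affect $SW_C$, and moves inside $C$ strictly increase it. Let $b_i^0$ be the action of $i$ at the start of the run, and let $b_i^k$ be its action after its $k$-th move.

\textbf{Neighbors alternate.}\quad
Let $i,j\in C$ be neighbors. Two consecutive moves of $i$ lead to different actions. By \eqref{eq:unpaid}, the action of $j$ differs at these two times, so $j$ moves in between. The same holds with $i$ and $j$ exchanged. Their moves therefore alternate, and their move counts differ by at most one.

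Let $K$ be the least number of moves made by a player of $C$. Every player of $C$ then moves at most $K+D$ times, so it suffices to show $K\le A+D$. Assume instead that $K\ge A+D+1$. Order the players of $C$ by the times of their first moves, writing $j\prec i$ if $j$ starts earlier. By alternation, when $i$ makes its $k$-th move, a neighbor $j$ is playing
\begin{equation}
b_j^{k}\quad\text{if } j\prec i,\qquad\qquad b_j^{k-1}\quad\text{if } i\prec j.
\label{eq:timing}
\end{equation}

\textbf{Welfare increases from round to round.}\quad
For $0\le k\le K$, let $\bb^k=(b_i^k)_{i\in C}$. This joint action need not occur in the run. For $k\ge1$, transform $\bb^{k-1}$ into $\bb^k$ by updating the players in the order $\prec$. When $i$ is updated, its neighbors play exactly the actions in \eqref{eq:timing}. The resulting change in $SW_C$ depends only on those actions and on $b_i^{k-1}$ and $b_i^k$. It thus equals the change caused by the actual $k$-th move of $i$, which is positive. Hence
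\begin{equation}
SW_C(\bb^0)<SW_C(\bb^1)<\dots<SW_C(\bb^K).
\label{eq:rounds}
\end{equation}

\textbf{One player determines a later round.}\quad
Let $j\in\cN(i)$ and $1\le k<K$. By \eqref{eq:unpaid} and \eqref{eq:timing},
\begin{align*}
j\prec i:&\qquad b_j^{k+1}=\omega_{i,j}(b_i^k), & b_i^{k+1}&=\omega_{j,i}(b_j^{k+1}),\\
i\prec j:&\qquad b_i^{k+1}=\omega_{j,i}\bigl(\omega_{i,j}(b_i^k)\bigr), & b_j^{k+1}&=\omega_{i,j}(b_i^{k+1}).
\end{align*}
In both cases, $b_i^{k+1}$ and $b_j^{k+1}$ are functions of $b_i^k$, and these functions do not depend on $k$.

Fix $r\in C$. Every player of $C$ can be reached from $r$ in exactly $D$ steps, where a step either crosses an edge or stays in place. Composing the functions along such walks shows that $\bb^{k+D}$ is a fixed function of $b_r^k$ for $1\le k\le K-D$. Since $K-D\ge A+1$, there are $1\le k<k'\le K-D$ with $b_r^k=b_r^{k'}$. Then $\bb^{k+D}=\bb^{k'+D}$, which contradicts \eqref{eq:rounds}.
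\end{proof}

\subsection{Convergence to an Exact Equilibrium}

For a threshold $\epsilon\ge0$, the \emph{$\epsilon$-transfer dynamics} start from a joint action and perform moves of surplus greater than $\epsilon$ until none exists. When several such moves are available, any of them may be chosen.

\begin{theorem}
\label{theorem:main}
Consider any polymatrix game and any initial joint action.
\begin{enumerate}
\item[(i)] If $\gamma>0$, the $0$-transfer dynamics stop at an exact pure SETE after at most
\[
K_\gamma=\frac{4N^2(A+2D)}{\gamma}
\]
moves.
\item[(ii)] For every $\epsilon>0$, with no assumption on $\gamma$, the $\epsilon$-transfer dynamics stop at a pure $\epsilon$-approximate SETE after fewer than $N/\epsilon$ moves.
\end{enumerate}
Each move takes $O(NA)$ arithmetic operations, after preprocessing in time linear in the size of the game. Given any strategy profile $\pi$, one can choose the initial joint action in polynomial time so that the output has welfare at least $SW(\pi)$.
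\end{theorem}

In particular, for rational payoffs and inverse-polynomial $\gamma$, an exact SETE is computable in time polynomial in the bit length of the input. For comparison, the guarantee of \citet{LFO26} requires $36N^2A/\epsilon^2$ updates of all players to reach error $\epsilon$.

\begin{proof}
The dynamics stop exactly when $\Ex(\ba)\le\epsilon$. Welfare lies in $[0,N]$ and rises by more than $\epsilon$ at every move, which proves (ii).

For (i), let $Y$ be the number of paid moves. By \eqref{eq:paid}, $Y\le N/\gamma$. The unpaid moves form at most $Y+1$ runs. By Lemma~\ref{lemma:run}, the total number of moves is at most
\begin{equation}
(Y+1)\bigl(N(A+2D)+1\bigr)\le \frac{2N}{\gamma}\cdot 2N(A+2D)=K_\gamma.
\label{eq:count}
\end{equation}

To implement the dynamics, precompute the minimum of each row, and maintain $P_i(\ba)$ and the vector $\cU_i(\cdot,\ba_{-i})$ for every $i$. Updating them after a move takes $O(dA)$ operations, and finding the next move takes $O(NA)$. Every stored number is a signed sum of $O(N)$ input entries, so it has polynomial bit length.

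Finally, $SW$ is linear in each $\pi_i$. Replacing the strategies one at a time by welfare-maximizing pure actions gives a joint action of welfare at least $SW(\pi)$. The dynamics never decrease welfare.
\end{proof}

\begin{remark}
The output of gradient ascent is also an approximate local maximum of welfare, and this property can be retained. In addition to moves, allow every unilateral change that raises welfare by more than $\epsilon$. Fewer than $N/\epsilon$ such changes occur, and they can be counted together with the paid moves in \eqref{eq:count}. After $O(N^2(A+D)(1/\gamma+1/\epsilon))$ steps, we obtain an exact SETE at which no unilateral change raises welfare by more than $\epsilon$.
\end{remark}

\subsection{Smoothed Polynomial Time}

\begin{definition}[Smoothed Game]
Fix the graph and the action sets. A random polymatrix game is \emph{$\phi$-smoothed} if every entry of every row has a density bounded by $\phi$, conditionally on the other entries of that row.
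\end{definition}

This includes the standard model in which all entries are independent with densities bounded by $\phi$. It also allows arbitrary dependence between different rows.

\begin{theorem}
\label{theorem:smoothed}
In a $\phi$-smoothed game, let $L$ be the length of the longest sequence of moves, over all initial joint actions. Then
\[
\EE[L]=O\bigl(\phi MN^3A^2(A+D)\log A\bigr).
\]
Moreover, for every $\delta\in(0,1)$, we have $L\le 8\phi MN^2A^2(A+2D)/\delta$ with probability at least $1-\delta$.
\end{theorem}

Hence every implementation of the $0$-transfer dynamics finds an exact pure SETE of the realized game after polynomially many moves in expectation.

\begin{proof}
Fix a row with at least two entries, and let $0<t<1$. If its gap is at most $t$, then some entry lies in $[z,z+t]$, where $z$ is the minimum of the other entries. For a fixed entry, this has probability at most $\phi t$. There are at most $2MA$ rows, each with at most $A$ entries, so
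\begin{equation}
\Pr[\gamma\le t]\le 2\phi MA^2t.
\label{eq:tail}
\end{equation}
In particular, $\gamma>0$ almost surely. Note that $\phi\ge1$, since the entries lie in $[0,1]$. Taking $t=\delta/(2\phi MA^2)$ and applying Theorem~\ref{theorem:main} proves the second claim.

For the first claim, let $Y$ be the largest number of paid moves in any sequence. Then $Y\le N/\gamma$. Also $Y\le A^N$, because no joint action is visited twice. By \eqref{eq:tail},
\[
\EE[Y]\le 1+\int_1^{A^N}\frac{2\phi MA^2N}{y}\,\mathrm{d}y=1+2\phi MN^2A^2\ln A.
\]
(For $y\le N$ the integrand exceeds $1$, so it bounds $\Pr[Y\ge y]$ trivially.) The claim now follows from $L\le(Y+1)(N(A+2D)+1)$.
\end{proof}

\begin{remark}
The noise need not make NE or welfare stationarity any easier. Start from a game with utilities in $[0,1/2]$, and let the variables $\xi$ below be independent and uniform on $[0,\sigma]$, where $0<\sigma\le1/(2d)$.
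\begin{enumerate}
\item Add $\xi_{j,i}(a_i)$ to $\cU_{j,i}(a_j,a_i)$. No best response changes, so the set of NEs is unchanged.
\item On each edge, add $\xi_{\{i,j\}}(a_i,a_j)$ to one endpoint's payoff and $\sigma-\xi_{\{i,j\}}(a_i,a_j)$ to the other's. Welfare shifts by a constant, so its stationary points are unchanged.
\end{enumerate}
Both games are $(1/\sigma)$-smoothed. In the second, a stationary point would solve the original, possibly {\sf CLS}-hard, instance. Theorem~\ref{theorem:smoothed} still produces an exact SETE.
\end{remark}

\subsection{One-Way Influences}

If $i$ cares about the action of $j$ but $j$ does not care about that of $i$, then $\gamma=0$. Such pairs can be left out of the definition at a polynomial cost. Write $i\to j$ if $i,j$ are neighbors and some row of $\cU_{j,i}$ is not constant. Let $\gamma^\circ$ be the least gap among all rows of the matrices $\cU_{j,i}$ with $i\to j$, or $1$ if there is no such pair.

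\begin{theorem}
\label{theorem:one-way}
If $\gamma^\circ>0$, then every sequence of moves has length $O(N^{10}A^4/\gamma^\circ)$.
\end{theorem}

Appendix~\ref{section:appendix} gives the proof. Since \eqref{eq:tail} applies to $\gamma^\circ$, the smoothed complexity stays polynomial when only the matrices $\cU_{j,i}$ with $i\to j$ are perturbed.

\section{Learning Exact SETE in Polymatrix Games}

\begin{algorithm}[h]
\caption{Learning Dynamics of Player $i$}
\label{alg:learning}
\KwIn{Threshold $\epsilon\ge0$, degree bound $d$, initial baseline action $a_i$}
\For{block $k=1,2,\dots$}{
\emph{Baseline round.} Play $a_i$ and pay the neighbors according to \eqref{eq:payment}\;
Record the realized utility $u$ and the total payment $P$ received\;
\emph{Trial round.} With probability $1/(d+1)$, draw $b$ uniformly from $\cA_i$; otherwise let $b=a_i$\;
Play $b$, pay according to \eqref{eq:payment}, and record the realized utility $u'$\;
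\If{every neighbor played the same action in both rounds, and $u'>u+P+\epsilon$}{
$a_i\gets b$\;
}
}
\end{algorithm}

Algorithm~\ref{alg:learning} runs the transfer dynamics without a coordinator. A player uses its own pairwise utilities, the realized actions of its neighbors, and the total payment it receives. In the algorithm of \citet{LFO26}, the neighbors' actions enter only through the payments. Here they are also used to discard trials that coincide with a neighbor's trial. Remark~\ref{remark:turns} shows how to avoid this second use.

Let $\ba^{(k)}$ be the baseline joint action after $k$ blocks, that is, after $2k$ rounds. As in \citet{LFO26}, we evaluate the learned strategies and not the exploratory play. Put
\[
\rho=\frac{1}{e(d+1)A}.
\]

\begin{theorem}
\label{theorem:learning}
Suppose that all players of a polymatrix game follow Algorithm~\ref{alg:learning}.
\begin{enumerate}
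\item[(i)] For any $B\ge1$, the threshold $\epsilon=2N/(\rho B)$ gives $\EE[\Ex(\ba^{(B)})]\le(2N+3)/(\rho B)$.
\item[(ii)] The threshold $\epsilon=0$ gives $\sum_{k=0}^{\infty}\EE[\Ex(\ba^{(k)})]\le N/\rho$.
\item[(iii)] Let $\epsilon=0$, $\gamma>0$, and $B\ge\max\{2K_\gamma,\,8\ln(1/\delta)\}/\rho$. With probability at least $1-\delta$, the baseline $\ba^{(B)}$ is an exact SETE and never changes again.
\end{enumerate}
\end{theorem}

With $T=2B$ rounds, part (i) is a last-iterate rate of $O(NdA/T)$. Part (ii) bounds the total error over all time and needs no knowledge of the horizon. Part (iii), combined with \eqref{eq:tail}, gives exact learning in smoothed polynomial time.

\begin{proof}
Suppose that player $i$ passes the test in some block. Its neighbors played their baselines in both rounds, so $u'-u-P$ is the surplus of switching from $a_i$ to $b$. In particular, $b\ne a_i$, and so no neighbor of $i$ passes the test in that block. The players who switch therefore form an independent set. Performing their switches one after another leaves each surplus unchanged. Hence the baselines follow a trajectory of the $\epsilon$-transfer dynamics, and they stop changing once $\Ex\le\epsilon$.

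Suppose $\Ex(\ba^{(k)})>\epsilon$, and fix a player $i$ and an action $b$ whose surplus is $\Ex(\ba^{(k)})$. This move is performed if $i$ draws $b$ and no neighbor of $i$ experiments. Given the past, that event has probability at least
\begin{equation}
\frac{1}{(d+1)A}\Bigl(1-\frac1{d+1}\Bigr)^{d}\ge\rho.
\label{eq:success}
\end{equation}
For $\epsilon=0$, Lemma~\ref{lemma:welfare} then gives $\EE[SW(\ba^{(k+1)})-SW(\ba^{(k)})]\ge\rho\,\EE[\Ex(\ba^{(k)})]$. Summing over $k$ proves (ii).

Call a block \emph{successful} if it contains a move or starts from a baseline with $\Ex\le\epsilon$. By \eqref{eq:success}, the number $Z$ of successful blocks among the first $B$ stochastically dominates a binomial variable with parameters $B$ and $\rho$. If $\Ex(\ba^{(B)})>\epsilon$, then each of these successful blocks contains a move. In both (i) and (iii), Theorem~\ref{theorem:main} allows at most $\rho B/2$ moves. The Chernoff bound yields
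\[
\Pr[\Ex(\ba^{(B)})>\epsilon]\le\Pr[Z\le\rho B/2]\le e^{-\rho B/8}.
\]
This proves (iii). It also proves (i), because $\Ex\le1$ and $e^{-x/8}\le3/x$ for $x>0$.
\end{proof}

\begin{remark}
\label{remark:turns}
If the players are numbered, they can test their actions in a fixed cyclic order, one player--action pair per block. The acceptance test then uses only $u$, $u'$, and $P$. Every sweep of at most $NA$ blocks that starts with $\Ex>\epsilon$ contains a move. This deterministic variant reaches error $\epsilon$ within $2N^2A/\epsilon$ rounds. With $\epsilon=0$ and $\gamma>0$, it reaches an exact SETE within $2NAK_\gamma$ rounds.
\end{remark}

\section{Hardness of Exact Pure SETE}

Theorem~\ref{theorem:main} depends polynomially on $1/\gamma$. We now show that this cannot be improved to a polynomial in $\log(1/\gamma)$ by any algorithm that returns pure strategies, unless all of {\sf PLS} is tractable.

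\begin{theorem}
\label{theorem:PLS}
Computing an exact pure SETE of a polymatrix game with rational payoffs is {\sf PLS}-complete. Hardness holds even if the graph is bipartite, $A\le8$, and $\gamma>0$.
\end{theorem}

We use the theorem of \citet{SY91} that Local Max-Cut is {\sf PLS}-complete. In that problem, one is given a graph with positive integer weights and must find a cut whose weight cannot be increased by flipping one vertex. The usual cut game does not give a reduction, because payments block small improvements as in Example~\ref{example:path}. We add a player for each edge, who passes the whole effect of a flip on to the flipping vertex.

\begin{proof}
Membership in {\sf PLS} follows from Lemma~\ref{lemma:welfare}, since a move can be found in polynomial time and strictly increases welfare.

\textbf{Notation.}\quad
Take a Local Max-Cut instance with vertices $[n]$, none of them isolated, and $m$ edges with weights $w_e$. Let
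\[
C=1+\sum_e w_e,\qquad \kappa=\frac1{3m},\qquad \eta=\frac{\kappa}{4C},\qquad Q=\frac{n+1}{\eta}=12mC(n+1).
\]
For $e=\{u,v\}$ and $y\in\{0,1\}^e$, let $c_e(y)=w_e\ind[y_u\ne y_v]$. Flipping one bit of $y$ changes $c_e$ by $h_e(y)=w_e-2c_e(y)$. For $x\in\{0,1\}^n$, flipping $v$ changes the cut weight by the integer $g_v(x)=\sum_{e\ni v}h_e(x|_e)$. For $b\in\{0,1\}$, define
\[
r_v(b,x)=\frac{v}{n+1}+\sum_{e=\{v,z\}}w_e\bigl(2\cdot\ind[x_z=b]-1\bigr).
\]
This function does not depend on $x_v$. Since $|r_v|\le C$, any two values of $\eta r_v$ differ by at most $\kappa/2$. Call $r_v(x_v,x)=g_v(x)+v/(n+1)$ the \emph{priority} of $v$. Priorities of distinct vertices differ by at least $1/(n+1)$, and the vertex of highest priority maximizes $g_v(x)$.

\textbf{The game.}\quad
Each vertex $v$ is a player who chooses $x_v\in\{0,1\}$. Each edge $e$ is a player who chooses a \emph{target} $v\in e$ and a \emph{record} $y\in\{0,1\}^e$, which makes eight actions. If $u$ is the other endpoint, the utility of $e$ is
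\[
c_e(y)-C\,\ind[x_v\ne y_v]-4C\,\ind[x_u\ne y_u]+\eta\,r_v(y_v,x).
\]
From its interaction with $e$, the target $v$ receives
\begin{equation}
\bigl(C+h_e(y)-\kappa\bigr)\,\ind[x_v\ne y_v],
\label{eq:bonus}
\end{equation}
and every other vertex player receives $0$. Each term involves one edge player and at most one vertex player. This is therefore a polymatrix game on a complete bipartite graph with $N=n+m$, and its entries are multiples of $1/Q$. We normalize it at the end.

The quantity \eqref{eq:bonus} lies in $[0,2C)$, and $e$ can always make it zero. Hence the total payment $P_e$ equals \eqref{eq:bonus}. We claim that if a joint action has exploitability below $1/Q$, then its $x$ is a locally maximum cut.

\textbf{All records are correct.}\quad
Let $e$ have target $v$ and record $y\ne x|_e$, and consider replacing $y$ by $x|_e$. If $y_u\ne x_u$, the gain is at least $4C-w_e-\kappa/2$, while $P_e<2C$. The surplus then exceeds $1$. Otherwise only $y_v$ is wrong. The gain is then at least $C+h_e(y)-\kappa/2$, while $P_e=C+h_e(y)-\kappa$. The surplus is at least $\kappa/2\ge1/Q$. Both cases are impossible.

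\textbf{Each edge targets its endpoint of higher priority.}\quad
Since the record is correct, $P_e=0$. Changing the target to an endpoint of higher priority would gain at least $\eta/(n+1)=1/Q$.

\textbf{No flip improves the cut.}\quad
Let $v$ have the highest priority. All edges at $v$ target it, so flipping $x_v$ gains $\deg(v)(C-\kappa)+g_v(x)$. Each of these edges pays $v$ exactly $C$. Any other edge player depends on $x_v$ only through its last term, and so pays at most $\kappa/2$. The surplus of the flip is thus at least
\[
g_v(x)-m\kappa-m\kappa/2=g_v(x)-1/2.
\]
This is below $1/Q$, and $g_v(x)$ is an integer, so $g_v(x)\le0$. As $v$ maximizes $g_v(x)$, the claim follows.

\textbf{Removing ties and normalizing.}\quad
Number each player's actions by distinct integers from $1$ to $8$. Add $\zeta a_i$ to every entry $\cU_{j,i}(a_j,a_i)$, where $\zeta=1/(8NQ)$. Two entries of a row now differ by at least $\zeta$. No gain from a unilateral deviation changes, and each $P_i$ changes by at most $7N\zeta<1/Q$. So an exact pure SETE of the new game has exploitability below $1/Q$ in the old one. Finally, add a constant to all entries and multiply them by a common positive factor so that all utilities lie in $[0,1]$. This rescales every surplus and preserves the exact pure SETEs.
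\end{proof}

\section{Conclusion}

Exact SETE can be computed and learned in smoothed polynomial time in polymatrix games, even under perturbations that leave the stationary points of welfare hard to find. The reason is that a move of small welfare gain must be the worst possible one for every neighbor, and such moves cannot continue for long. In arbitrary polymatrix games, the same dynamics need $N/\epsilon$ moves for error $\epsilon$ and give an $O(1/T)$ learning rate.

Two questions remain open. The first is whether an exact mixed SETE can be found in polynomial time in every polymatrix game, which Theorem~\ref{theorem:PLS} does not exclude. The second is whether SETE is tractable beyond polymatrix games, where the compatibility constraints no longer separate over recipients.

\appendix

\section{Omitted Proofs in Section~\ref{section:computation}}
\label{section:appendix}

With one-way influences, the joint action may take exponentially many rounds to repeat. The next lemma replaces the pigeonhole step of Lemma~\ref{lemma:run}.

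\begin{lemma}
\label{lemma:periodic}
Let $f(k)$, $k\ge k_0$, be a finite sum of periodic real sequences, each with period at most $R$. Then $f(k+1)\le f(k)$ for some $k$ with $k_0\le k\le k_0+R(R-1)/2$.
\end{lemma}

\begin{proof}
Let $S$ be the shift operator, $(Sf)(k)=f(k+1)$. A sequence of period $\ell$ is annihilated by $S^\ell-1=(1+S+\dots+S^{\ell-1})(S-1)$. Hence $q(S)(S-1)f=0$, where
\[
q(z)=\prod_{\ell=1}^{R}(1+z+\dots+z^{\ell-1}).
\]
The polynomial $q$ has positive coefficients and degree $R(R-1)/2$. Evaluating at $k_0$ shows that a positive combination of the increments $f(k+1)-f(k)$ in the stated range is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:one-way}]
Consider the directed graph with arcs $i\to j$. Payments $p_{j\to i}$ vanish unless $i\to j$, and $\omega_{j,i}$ is well defined for every such arc. Call a move of $i$ \emph{quiet} if it is unpaid and every $j$ with $i\to j$ lies in the strongly connected component of $i$.

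\textbf{Few moves are not quiet.}\quad
Let $c_i\in[N]$ be the number of players reachable from $i$, including $i$. For an arc $i\to j$, we have $c_i\ge c_j$, and $c_i\ge c_j+1$ if the arc leaves the component of $i$. Let $\Phi=\sum_ic_i\cU_i\in[0,N^2]$. By the identities in the proof of Lemma~\ref{lemma:welfare}, a move of $i$ from $\ba$ to $\ba'$ with surplus $s$ satisfies
\[
\Phi(\ba')-\Phi(\ba)=c_is+\sum_{j:\,i\to j}\Bigl((c_i-c_j)\,p_{j\to i}(\ba)+c_j\,p_{j\to i}(\ba')\Bigr).
\]
All terms are nonnegative. If the move is paid, then some $p_{j\to i}(\ba')$ is at least $\gamma^\circ$. If it is unpaid, then $a_i\ne a_i'=\omega_{j,i}(a_j)$, and so $p_{j\to i}(\ba)\ge\gamma^\circ$, for every arc $i\to j$. Thus each move that is not quiet raises $\Phi$ by at least $\gamma^\circ$. There are at most $N^2/\gamma^\circ$ such moves.

It remains to show that a run of consecutive quiet moves has length at most $2N^8A^4$. Fix such a run and a strongly connected component $C$. A player outside $C$ with an arc into $C$ makes no quiet move. So, during the run, $SW_C=\sum_{i\in C}\cU_i$ is a sum of terms that each depend on one player of $C$ or on the two endpoints of an arc inside $C$. A quiet move in $C$ changes no utility outside $C$, and therefore strictly increases $SW_C$. If $|C|=1$, there are fewer than $A$ such moves. Assume $|C|\ge2$.

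\textbf{Splitting into alternating pieces.}\quad
Let $n_i$ be the number of moves of $i$ in the run, and let $i\to j$ be an arc inside $C$. As in Lemma~\ref{lemma:run}, player $j$ moves between any two consecutive moves of $i$, so $n_j\ge n_i-1$. Applying this along a directed path from $j$ to $i$ gives $n_j\le n_i+N-1$.

In the subsequence formed by the moves of $i$ and $j$, the moves of $j$ form at least $n_i-1$ maximal blocks. Hence at most $n_j-n_i+1\le N$ moves of $j$ directly follow another move of $j$. Cut the run just before each such move, for every arc inside $C$. This leaves at most $N^3$ pieces. Within each piece, the endpoints of every arc inside $C$ alternate.

\textbf{Each piece is short.}\quad
Fix a piece, and let $K$ be the least number of moves made in it by a player of $C$. Each player of $C$ then makes at most $K+N$ moves in it. Put $R=N^2A^2$, and suppose that $K>NA+R(R-1)/2$. Define $\prec$ and $\bb^0,\dots,\bb^K$ for this piece as in Lemma~\ref{lemma:run}. Then \eqref{eq:timing} holds for any two players of $C$ joined by an arc in either direction. The argument for \eqref{eq:rounds} therefore shows that $f(k)=SW_C(\bb^k)$ is strictly increasing on $0\le k\le K$.

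For an arc $i\to j$ inside $C$ and $1\le k\le K$, we have $b_i^k=\omega_{j,i}(b_j^k)$ if $j\prec i$, and $b_i^k=\omega_{j,i}(b_j^{k-1})$ otherwise. Composing these relations around a simple directed cycle through $i$ gives a map $F_i\colon\cA_i\to\cA_i$ and an integer $t_i\le N$ with
\[
b_i^k=F_i\bigl(b_i^{k-t_i}\bigr)\qquad\text{for } t_i<k\le K.
\]
Here $t_i\ge1$, because the arcs of a cycle cannot all point to $\prec$-earlier players. Extend each sequence $b_i^k$, and with it $f$, to all $k>K$ by this recurrence.

Along each residue class modulo $t_i$, the sequence $(b_i^k)_{k\ge1}$ is an orbit of $F_i$, and it enters a cycle within $A-1$ steps. So for $k\ge NA$, its restriction to a residue class has period $t_i\ell$ in $k$, for some $\ell\le A$. Now take a term of $f$ that depends on $i$ and $j$. Restrict it to one residue class modulo $t_it_j$, and set it to zero elsewhere. For $k\ge NA$, the resulting sequence has a period $t_it_j\ell\ell'\le R$. Terms that depend on one player are treated in the same way.

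Thus, for $k\ge NA$, the sequence $f$ is a sum of sequences with periods at most $R$. Lemma~\ref{lemma:periodic} now contradicts its strict increase. We conclude that $K\le NA+R(R-1)/2\le R^2$.

Each piece therefore contains at most $|C|(R^2+N)\le2|C|R^2$ moves of players in $C$. Summing over pieces and components bounds the run by $2N^4R^2=2N^8A^4$. The whole sequence has at most $(N^2/\gamma^\circ+1)(2N^8A^4+1)$ moves.
\end{proof}

\end{document}
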